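\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,parskip}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{repA}{Theorem \ref{thm:geometry}}
\newtheorem*{repB}{Theorem \ref{thm:schubert}}
\newtheorem*{repC}{Theorem \ref{thm:rates}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sL}{\mathsf{L}}
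\newcommand{\sR}{\mathsf{R}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\title{Positive expansions for the inhomogeneous multispecies TASEP with open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary weights of the multispecies TASEP on a ring are values of the ASEP polynomials at $t=0$. Lam and Williams conjectured that these weights become positive sums of Schubert polynomials when the jump rates depend on the species. We formulate and prove a counterpart with open boundaries. The process is a TASEP on signed permutations of $n$ letters with $2n+1$ free parameters, and it includes the usual open multispecies TASEP with arbitrary entry and exit rates. We show that every stationary weight is the multidegree of an explicit irreducible variety, obtained by inverting a linear space of skew-symmetric matrices over a ring of truncated power series. We deduce that the weights expand positively in Schubert polynomials, and that they are polynomials in the jump rates with nonnegative integer coefficients.
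\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ferrari and Martin \cite{FM07} computed the stationary distribution of the multispecies \textbf{totally asymmetric simple exclusion process} (TASEP) on a ring by counting \textbf{multiline queues}. Attaching a variable to each site turns these counts into the $t=0$ case of the \textbf{ASEP polynomials}, which refine the Macdonald polynomials \cite{CdGW15,CMW22}. Mandelshtam, Niergarth and Singh \cite{MNS26} proved that at $t=0$ the ASEP polynomials expand positively in Demazure atoms. So in the site variables, the stationary weights are positive in a basis that comes from the flag variety.

One can instead attach a variable to each species. Lam and Williams \cite{LW12} let a particle of species $\alpha$ jump at rate $x_\alpha$, and conjectured that the normalized stationary weights on the ring are nonnegative integral sums of \textbf{Schubert polynomials}. Monomial positivity follows from a multiline queue formula that was conjectured by Ayyer and Linusson \cite{AL14} and proved by Arita and Mallick \cite{AM13}. Cantini \cite{Can16} found the more general integrable rates $x_\alpha-y_\beta$. Kim and Williams \cite{KW21} gave product formulas for a large family of states, and asked whether each stationary weight is the cohomology class of a variety.

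The process on a segment with \textbf{open boundaries} has been harder to solve. For one species it was solved by Derrida, Evans, Hakim and Pasquier \cite{DEHP93}. The multispecies version is tied to Koornwinder polynomials \cite{CGdGW16} and to Lam's random walk in the affine Weyl group of type $C$ \cite{Lam15,Aas14}. Multiline queues of type $C$ for it are studied in \cite{MV26}. In these works the rates do not depend on the species. We are not aware of an earlier analogue of the Lam--Williams process for this model.

In this paper we introduce such an analogue, attach a variety to each of its states, and prove the resulting positivity statements. The species are the letters of the ordered alphabet
\[
\cA=\{1<2<\cdots<n<\bar n<\cdots<\bar2<\bar1\},
\]
with $\bar{\bar\alpha}=\alpha$. A state is a signed permutation $w=w_1\cdots w_n$. There is a parameter $x_\alpha$ for each letter, and there are two boundary parameters $x_\sL$ and $x_\sR$. The transitions are as follows.
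\begin{itemize}
\item If $w_l<w_{l+1}$, these two letters are exchanged at rate $x_{w_l}+x_{\bar w_{l+1}}$.
\item If $w_1$ is barred, it is replaced by $\bar w_1$ at rate $x_{\bar w_1}+x_\sL$.
\item If $w_n$ is unbarred, it is replaced by $\bar w_n$ at rate $x_{w_n}+x_\sR$.
\end{itemize}
The bulk rates are those of Cantini with $y_\beta=-x_{\bar\beta}$. The parameter $x_{\bar1}$ never occurs, which leaves $2n+1$ parameters. Taking $x_\alpha=\frac12$ for all letters gives the usual open multispecies TASEP, with arbitrary rates at the two ends.

The \textbf{stationary weights} $\psi_w$ are the stationary probabilities, rescaled so that the state $\id=12\cdots n$ has weight
\begin{equation}\label{eq:norm}
\psi_{\id}=\prod_{1\le\alpha<\beta\le n}(x_\alpha+x_{\bar\beta})^{\beta-\alpha-1}(x_\alpha+x_\beta)^{2n-\alpha-\beta}\ \prod_{\alpha=1}^n(x_\alpha+x_\sL)^{n+1-\alpha}(x_\alpha+x_\sR)^{n-\alpha}.
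\end{equation}
By definition they are only rational functions. Our first result identifies them geometrically.

\begin{repA}
For every state $w$, the weight $\psi_w$ is the multidegree of an irreducible variety $Y_w$ of pairs of skew-symmetric matrices over $\CC[u]/(u^d)$. This variety is stable under a Borel subgroup of $GL_{2n}$.
\end{repA}

The variety $Y_w$ is the product of a coordinate subspace with the closure of the set of inverses of a second coordinate subspace. Both subspaces are read off directly from $w$. From this we obtain the open-boundary form of the Lam--Williams conjecture.

\begin{repB}
For every state $w$,
\[
\psi_w=\sum_v c_{w,v}\,\Sch_v(x_1,\dots,x_n,x_{\bar n},\dots,x_{\bar1}),\qquad c_{w,v}\in\NN[x_\sL,x_\sR].
\]
\end{repB}

A closer study of the same varieties gives a second positive expansion.

\begin{repC}
For every state $w$, the weight $\psi_w$ is a polynomial in the $n(n+1)$ jump rates with nonnegative integer coefficients.
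\end{repC}

The Markov chain tree theorem also gives stationary weights that are positive in the rates, but they have degree $2^nn!-1$. The weights $\psi_w$ have degree $n^2+n(n-1)(4n-5)/6$.

Our proofs do not give a combinatorial rule for either expansion, and they do not extend to the partially asymmetric process.

\subsection{Proof sketch}

Following Lam \cite{Lam15}, we unfold the process. Each state has infinitely many \emph{lifts}, which correspond to dominant alcoves of affine type $C$. A lift $p$ has integer coordinates $k_{ij}(p)\ge0$, as in Shi \cite{Shi87}. We take the skew-symmetric matrices $\chi$ of size $2n+2$ whose entry $\chi_{ij}$ is divisible by $u^{k_{ij}(p)}$, and we let $Z_p$ be the closure of the set of their inverses.

Running a transition backwards raises one coordinate $k_{ij}$ by $1$, so it gives a divisor $Z_{p'}$ in $Z_p$. We exhibit a coefficient of a sub-Pfaffian that vanishes on all of these divisors and whose weight is the total exit rate of the state. This shows that the multidegrees $[Z_p]$ satisfy the balance equations as \emph{inequalities}. The possible error comes from non-invertible matrices, where the equations of $Z_p$ are not known.

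We remove the error by a probabilistic argument. For lifts of $\id$ the variety $Z_p$ is linear, so its multidegree is known. The inequalities say that a normalization of $[Z_p]$ is superharmonic for the time-reversed process. That process returns to $\id$ almost surely, and this forces every inequality to be an equality. Schubert positivity then follows from Borel stability. For positivity in the rates, we apply the same argument to a linear section of $Z_p$ and use B\'ezout's theorem.

Stationary weights were realized as multidegrees for the Brauer loop model by Di Francesco and Zinn-Justin \cite{DZ06} and by Knutson and Zinn-Justin \cite{KZ07}. Cutting by hypersurfaces and sweeping by minimal parabolic subgroups are techniques that go back to Joseph \cite{Jos84}. Unlike \cite{DZ06,KZ07,Can16}, we use neither spectral parameters nor the Yang--Baxter equation.

Section~\ref{sec:prelim} recalls multidegrees and describes the process and its lifts. In Section~\ref{sec:varieties} we construct the varieties $Z_p$ and compute their multidegrees. The three theorems above are proved in Section~\ref{sec:main}. Appendix~\ref{sec:comparison} compares them with known formulas.

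\section{Preliminaries}\label{sec:prelim}

\subsection{Multidegrees and Schubert polynomials}

Let $\cI=\cA\sqcup\{\sL,\sR\}$ and $N=|\cI|=2n+2$. Extend the bar involution by $\bar\sL=\sL$ and $\bar\sR=\sR$. For $d\ge1$, let $V=V_d$ be the space of skew-symmetric $\cI\times\cI$ matrices over $\CC[u]/(u^d)$. Its coordinates are the coefficients $\phi_{ij}^{(m)}$ of $u^m$ in the entries $\phi_{ij}$.

The group $GL(\CC^\cI)$ acts on $V$ by $\phi\mapsto g\phi g^{\mathsf T}$. Let $T$ be the diagonal torus. We assign $\phi_{ij}^{(m)}$ the \textbf{weight} $x_i+x_j$. Let $B$ be the group generated by $T$ and the lower triangular matrices in $GL(\CC^\cA)$. A \emph{variety} is always closed and irreducible.

A $T$-stable variety $Y$ in $V$, or in a direct sum of copies of $V$, is a cone. It has a \textbf{multidegree} $[Y]\in\ZZ[x_i:i\in\cI]$. We use the following standard properties; see \cite[Chapter 8]{MS05} and \cite{Jos84,KZ07}.
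\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The multidegree of a coordinate subspace $U$ is the product of the weights of the coordinates that vanish on it. If $Y\subseteq U$, then $[Y]=[U]\,[Y]_U$, where $[Y]_U$ is the multidegree computed inside $U$. Also $[Y\times Y']=[Y]\,[Y']$.
\item\label{M2} $[Y]$ is a nonzero polynomial with nonnegative integer coefficients in the weights of the coordinates of the ambient space. When every $x_i=\frac12$, it equals $\deg Y$.
\item\label{M3} Let $f$ be a polynomial of weight $\mu\neq0$ that is not identically zero on $Y$. Then $\mu\,[Y]=\sum_C m_C[C]$. Here $C$ runs over the components of $Y\cap\{f=0\}$, and $m_C\geq1$ is the intersection multiplicity.
\end{enumerate}

The \textbf{divided difference} $\partial_l$ acts on polynomials in $z_1,z_2,\dots$ by $\partial_lF=(F-s_lF)/(z_l-z_{l+1})$. The Schubert polynomials $\Sch_v$ form a basis of $\ZZ[z_1,z_2,\dots]$. The coefficient of $\Sch_v$ in $F$ is the constant term of $\partial_{l_1}\cdots\partial_{l_m}F$, for a sequence $l_1,\dots,l_m$ that depends only on $v$. If $F$ involves only $z_1,\dots,z_M$, then so does every $\Sch_v$ in its expansion \cite{Mac91}.

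We also need the following result, which holds for an ordered alphabet $\cA$ of any size. In it, $z_l$ is the variable $x_\alpha$ of the $l$th letter.

\begin{lemma}[\cite{Jos84}; see also \cite{KZ07}]\label{lem:sweep}
Let $Y$ be a $B$-stable variety in a direct sum of copies of $V$. For $1\le l<|\cA|$, let $P_l\supset B$ be the minimal parabolic subgroup that mixes the $l$th and $(l+1)$st letters. Then $P_lY$ is a $B$-stable variety, and $\partial_l[Y]=m\,[P_lY]$ for an integer $m\ge0$.
\end{lemma}

Here $m$ is the degree of the map $P_l\times^BY\to P_lY$ if that map is generically finite, and $m=0$ otherwise.

\subsection{The open TASEP in terms of bonds}

Define heights by
\[
h_\alpha=n+1-\alpha,\qquad h_{\bar\alpha}=-h_\alpha\quad(1\le\alpha\le n),\qquad h_\sL=h_\sR=0.
\]
A \textbf{pair} is a two-element subset $b=\{i,j\}$ of $\cI$. We write
\[
\bar b=\{\bar i,\bar j\},\qquad h_b=h_i+h_j,\qquad r_b=r_{ij}=x_i+x_j.
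\]
The pair $b$ is \textbf{positive} if $h_b>0$ and \textbf{negative} if $h_b<0$. The remaining pairs are $\{\sL,\sR\}$ and the pairs $\{\alpha,\bar\alpha\}$.

\begin{definition}
The \textbf{bonds} of a state $w$ are the $n+1$ pairs
\[
\{\sL,\bar w_1\},\quad\{w_1,\bar w_2\},\quad\dots,\quad\{w_{n-1},\bar w_n\},\quad\{w_n,\sR\}.
\]
For a bond $b$, define the state $w^b$ as follows. If $b=\{w_l,\bar w_{l+1}\}$, exchange $w_l$ and $w_{l+1}$. If $b$ contains $\sL$, replace $w_1$ by $\bar w_1$. If $b$ contains $\sR$, replace $w_n$ by $\bar w_n$.
\end{definition}

The bonds form a perfect matching of $\cI$. Each is positive or negative, and both signs occur because $\sum_ih_i=0$. The state $w^b$ has the bond $\bar b$ in place of $b$, and $(w^b)^{\bar b}=w$.

The process of the introduction moves from $w$ to $w^b$ at rate $r_b$, for each positive bond $b$. Let $S(w)$ be the union of the positive bonds. The total \textbf{exit rate} of $w$ is
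\[
E(w)=\sum_{i\in S(w)}x_i.
\]
A stationary distribution $\pi$ is characterized by the \textbf{balance equations}
\begin{equation}\label{eq:balance}
E(w)\,\pi(w)=\sum_{b\text{ a negative bond of }w}r_{\bar b}\,\pi(w^b).
\end{equation}

\subsection{Lifts}

\begin{definition}
A \textbf{position vector} is a vector $p\in\ZZ^\cI$ whose entries are distinct modulo $N$ and satisfy
\[
p_{\bar\alpha}=-p_\alpha\quad(\alpha\in\cA),\qquad p_\sR=0,\qquad p_\sL=n+1.
\]
Its state $w(p)$ is defined by $p_{w_l}\equiv n+1-l\pmod N$. We call $p$ a \textbf{lift} of $w(p)$ if $p_1>\cdots>p_n>0$.
\end{definition}

Write $p_b=p_i+p_j$ for $b=\{i,j\}$. The following facts are immediate from the definition.
\begin{itemize}
\item We have $p_{\bar i}\equiv-p_i$ for all $i\in\cI$. Hence $p_b\not\equiv0$ whenever $h_b\ne0$.
\item The bonds of $w(p)$ are exactly the pairs with $p_b\equiv1$. Their bars are exactly the pairs with $p_b\equiv-1$.
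\item The vector $p$ is a lift if and only if $p_b>0$ for all positive pairs $b$. In that case $p_b<N$ for all other pairs.
\end{itemize}
Every state has lifts. The \textbf{base lift} $p^0$ of $\id$ is given by $p^0_\alpha=h_\alpha$ for $\alpha\in\cA$.

\begin{definition}
For a lift $p$ and a pair $b$, let
\[
k_b(p)=\max\big(0,\lfloor p_b/N\rfloor\big).
\]
For any array $k=(k_b)$ of nonnegative integers, put $|k|=\sum_bk_b$ and $r^k=\prod_br_b^{k_b}$. We call $k$ \textbf{monotone} if $k_{\alpha j}\ge k_{\beta j}$ for all letters $\alpha<\beta$ and all $j\in\cI\setminus\{\alpha,\beta\}$.
\end{definition}

The array $k(p)$ is supported on positive pairs. It is monotone, because $p_\alpha>p_\beta$ when $\alpha<\beta$.

We now lift the transitions. Let $b=\{i,j\}$ be a bond of $w(p)$. If $i$ and $j$ are both letters, define $p^b$ by decreasing $p_i$ and $p_j$ by $1$. If $j\in\{\sL,\sR\}$, define $p^b$ by decreasing $p_i$ by $2$. In both cases, the entries at the opposite letters are changed so that $p_{\bar\alpha}=-p_\alpha$ still holds.

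\begin{lemma}\label{lem:move}
Let $p$ be a lift of $w$, and let $b$ be a bond of $w$.
\begin{enumerate}[label=(\roman*)]
\item If $b$ is negative, then $p^b$ is a lift of $w^b$, and $k(p^b)$ is obtained from $k(p)$ by increasing $k_{\bar b}$ by $1$.
\item If $b$ is positive and $k_b(p)\geq1$, then $p^b$ is a lift of $w^b$, and $k(p^b)$ is obtained from $k(p)$ by decreasing $k_b$ by $1$.
\end{enumerate}
In both cases $(p^b)^{\bar b}=p$.
\end{lemma}

\begin{proof}
Regard the entries of $p$ as points on the circle $\RR/N\ZZ$, and move linearly from $p$ to $p^b$. Write $b=\{i,j\}$, so that $p_i\equiv p_{\bar j}+1$.

If $i$ and $j$ are letters, then the points $i$ and $\bar j$ are adjacent and trade places, and so do $j$ and $\bar i$. If $j\in\{\sL,\sR\}$, then $i$ and $\bar i$ start at $p_j+1$ and $p_j-1$, and they trade places by passing through $j$. No other points meet. So $p^b$ is a position vector with state $w^b$.

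For a pair $c=\{i',j'\}$, we have $p_c\equiv0$ exactly when the points $i'$ and $\bar j'$ coincide. Among pairs with $h_c\ne0$, this happens during the motion only for $c=b$ and $c=\bar b$. The value $p_b$ drops by $2$, from residue $1$ to residue $-1$, and $p_{\bar b}$ rises by $2$. Hence $\lfloor p_c/N\rfloor$ drops by $1$ for $c=b$, rises by $1$ for $c=\bar b$, and is unchanged for every other pair with $h_c\neq0$.

Under either hypothesis, all these floors remain nonnegative on positive pairs. So $p^b$ is a lift, with the stated array. The last claim is clear from the definition.
\end{proof}

In case (i) we say that $p^b$ \textbf{covers} $p$, and we write $p\lessdot p^b$.

\begin{lemma}\label{lem:connected}
Every lift is reached from $p^0$ by a sequence of covers. If all rates are positive, then the process is irreducible.
\end{lemma}

\begin{proof}
Suppose that $p$ has no positive bond $b$ with $k_b(p)\ge1$. Then every bond satisfies $p_b<N$ and $p_b\equiv1$, so $p_b\le1$. The sum of $p_b$ over the $n+1$ bonds is $\sum_ip_i=n+1$. Hence $p_b=1$ for every bond. Reading the bonds from right to left gives $p_{w_l}=n+1-l$, so $p=p^0$. The first claim now follows from Lemma~\ref{lem:move}(ii) by induction on $|k(p)|$.

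Each cover reverses a transition of the process. So the first claim shows that every state leads to $\id$.

Conversely, let $w\ne\id$. Then $w$ has a negative bond $b$ that does not contain $\sL$, since otherwise $w$ would be increasing with $w_n$ unbarred. There is a transition from $w^b$ to $w$, and the quantity $\sum_l(n+1-l)h_{w_l}$ is strictly larger for $w^b$ than for $w$. By descending induction on this quantity, $\id$ leads to every state.
\end{proof}

So the stationary distribution $\pi$ is unique, and each $\pi(w)$ is a rational function of the $x_i$.

\begin{example}\label{ex:two}
Let $n=2$, so that $N=6$ and $p_\sL=3$. The four states that contain the letter $2$ are listed below, each with a lift and with its weight.
\[
\begin{array}{c|c|c|l}
w&(p_1,p_2)&\text{pairs with }k_b(p)=1&\psi_w\\\hline
12&(2,1)&\text{none}&r_{12}\,r_{1\sL}^2\,r_{2\sL}\,r_{1\sR}\\
\bar12&(4,1)&1\sL&r_{12}\,r_{1\sL}\,r_{2\sL}\,r_{1\sR}\,(r_{1\bar2}+r_{2\sR})\\
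2\bar1&(5,2)&1\sL,\ 12&r_{1\sL}\,r_{2\sL}\,r_{1\sR}\,(r_{1\bar2}+r_{2\sR})(r_{1\sL}+r_{2\sR})\\
21&(7,2)&1\sL,\ 12,\ 1\sR&r_{1\sL}\,r_{2\sL}\,r_{12}\,(r_{1\bar2}r_{1\sL}+r_{1\bar2}r_{2\sR}+r_{2\sL}r_{2\sR})
\end{array}
\]
Each lift covers the one above it. The weights of $\bar2\bar1$, $\bar21$, $1\bar2$ and $\bar1\bar2$ are obtained from these four, in order, by exchanging $\sL$ and $\sR$. They can be checked directly from \eqref{eq:balance}.
\end{example}

\section{Lifts and skew-symmetric matrices}\label{sec:varieties}

\subsection{From inequalities to equalities}

The next proposition lets us recognize the stationary distribution from a one-sided version of the balance equations. We will apply it twice.

\begin{prop}\label{prop:rigid}
Fix positive real values of the $x_i$. Let $g$ be a nonnegative function on the set of lifts such that
\begin{enumerate}[label=(\alph*)]
\item $E(w(p))\,g(p)\ge\sum_{p'\gtrdot p}g(p')$ for every lift $p$, and
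\item $g(p)=r^{k(p)}$ for every lift $p$ of $\id$.
\end{enumerate}
Then $g(p)=r^{k(p)}\,\pi(w(p))/\pi(\id)$ for every lift $p$, and equality holds in (a).
\end{prop}

\begin{proof}
For a lift $p$ of $w$ and a negative bond $b$ of $w$, put
\[
\gamma(p)=\frac{g(p)\,\pi(\id)}{r^{k(p)}\,\pi(w)},\qquad P(p,p^b)=\frac{r_{\bar b}\,\pi(w^b)}{E(w)\,\pi(w)}>0.
\]
By \eqref{eq:balance}, the numbers $P(p,p^b)$ are the transition probabilities of a random walk on lifts. By Lemma~\ref{lem:move}(i), we have $r^{k(p^b)}=r_{\bar b}\,r^{k(p)}$. So (a) becomes
\begin{equation}\label{eq:super}
\gamma(p)\ge\sum_{p'\gtrdot p}P(p,p')\,\gamma(p'),
\end{equation}
and (b) says that $\gamma=1$ on lifts of $\id$.

The states of the lifts visited by the walk form a finite Markov chain, whose arrows are the reversed arrows of the TASEP. By Lemma~\ref{lem:connected}, this chain is irreducible. So the first time $\tau\ge0$ at which the walk is at a lift of $\id$ is almost surely finite.

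We claim that $\gamma(p)\ge\mathbb P_p(\tau\le m)$ for all $p$ and all $m\geq0$. If $p$ is a lift of $\id$, both sides equal $1$. For any other $p$, the case $m=0$ holds because $\gamma\ge0$, and the inductive step follows from \eqref{eq:super}. Letting $m\to\infty$ gives $\gamma\ge1$ everywhere.

Now suppose that $\gamma(p)=1$. The right side of \eqref{eq:super} is an average, with positive coefficients, of numbers that are at least $1$. So $\gamma(p')=1$ for every cover $p'$ of $p$. Since $\gamma(p^0)=1$, Lemma~\ref{lem:connected} gives $\gamma=1$ on all lifts.
\end{proof}

\subsection{The varieties $Z_p$}

Let $V^\circ\subset V$ be the open set of invertible matrices. These are the matrices whose constant term is invertible. Let $J$ be the permutation matrix of the bar involution, and define
\[
\iota:V^\circ\to V^\circ,\qquad\iota(\chi)=J\chi^{-1}J.
\]
Thus $\iota(\chi)_{ij}=(\chi^{-1})_{\bar i\bar j}$. The map $\iota$ is an involution, and
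\begin{equation}\label{eq:equiv}
\iota(g\chi g^{\mathsf T})=g'\,\iota(\chi)\,g'^{\mathsf T},\qquad\text{where }g'=J(g^{\mathsf T})^{-1}J.
\end{equation}
The bar involution reverses the order on $\cA$, so $g\mapsto g'$ is an automorphism of $B$.

Let $\Omega\in V^\circ$ be the constant skew-symmetric matrix with $\Omega_{\sL\sR}=1$ and $\Omega_{\alpha\bar\alpha}=1$ for $1\le\alpha\le n$, and with zero entries at all pairs $b$ with $h_b\ne0$.

\begin{definition}
For an array $k$ with entries at most $d$, let
\[
\Lambda(k)=\{\chi\in V:\ u^{k_{ij}}\text{ divides }\chi_{ij}\text{ for all pairs }\{i,j\}\}.
\]
For a lift $p$, put $\Lambda_p=\Lambda(k(p))$, and let $Z_p$ be the closure in $V$ of $\iota(\Lambda_p\cap V^\circ)$.
\end{definition}

The space $\Lambda(k)$ is a coordinate subspace with multidegree $r^k$. Since $\Omega\in\Lambda_p$, the set $\Lambda_p\cap V^\circ$ is nonempty. So $Z_p$ is a variety of codimension $|k(p)|$, and
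\[
Z_p\cap V^\circ=\iota(\Lambda_p\cap V^\circ).
\]

Inversion commutes with truncation. So increasing $d$ replaces $Z_p$ by its preimage under a coordinate projection, which does not change its multidegree. In each argument below, we take $d$ large enough for the finitely many lifts involved.

\begin{lemma}\label{lem:borel}
If $k$ is monotone, then $\Lambda(k)$ is $B$-stable. For every lift $p$, the variety $Z_p$ is $B$-stable.
\end{lemma}

\begin{proof}
The group $B$ is generated by $T$ and by the operations that add a multiple of row and column $\alpha$ to row and column $\beta$, for letters $\alpha<\beta$. Such an operation replaces $\chi_{\beta j}$ by $\chi_{\beta j}+c\chi_{\alpha j}$ for $j\ne\alpha,\beta$, and it fixes the entries at all other pairs. So it preserves $\Lambda(k)$ when $k$ is monotone. The second claim follows from the first and \eqref{eq:equiv}.
\end{proof}

For lifts of $\id$, inversion preserves the linear space.

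\begin{lemma}\label{lem:linear}
If $p$ is a lift of $\id$, then $Z_p=\Lambda_p$. In particular, $[Z_p]=r^{k(p)}$.
\end{lemma}

\begin{proof}
Write $p=p^0+N\lambda$, where $\lambda\in\ZZ^\cI$ satisfies $\lambda_{\bar i}=-\lambda_i$ for all $i$. For positive pairs we have $0<p^0_b<N$, so $k_{ij}(p)=\lambda_i+\lambda_j\ge0$. It follows that $\lambda_i+\lambda_j\le0$ for all other pairs. Hence $k_{ij}(p)=\max(0,\lambda_i+\lambda_j)$ for every pair.

Let $D=\diag(u^{\lambda_i})$, so that $\det D=1$ and $JDJ=D^{-1}$. Represent an element of $\Lambda_p\cap V^\circ$ by a skew-symmetric matrix $\chi$ over $\CC[[u]]$. Then both $\chi$ and $D^{-1}\chi D^{-1}$ have entries in $\CC[[u]]$, and their common determinant is a unit. So their inverses $\chi^{-1}$ and $D\chi^{-1}D$ also have entries in $\CC[[u]]$.

Conjugating by $J$ shows that $\iota(\chi)$ and $D^{-1}\iota(\chi)D^{-1}$ have entries in $\CC[[u]]$. That is, $\iota(\chi)\in\Lambda_p$. So $Z_p\subseteq\Lambda_p$, and the two varieties have the same dimension.
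\end{proof}

\subsection{Cutting by a Pfaffian}

For $S\subseteq\cI$ of even size, let $\phi_S$ be the principal submatrix of $\phi$ with index set $S$. We use the Pfaffian form of Jacobi's identity (see \cite{IW06}). If $\chi$ is an invertible skew-symmetric matrix over a commutative $\CC$-algebra, then
\begin{equation}\label{eq:jacobi}
\Pf\big((\chi^{-1})_S\big)=\pm\,\Pf(\chi_{\cI\setminus S})/\Pf(\chi).
\end{equation}

\begin{definition}
Let $p$ be a lift of $w$, and let $\kappa=\sum_bk_{\bar b}(p)$, where $b$ runs over the negative bonds of $w$. For $d>\kappa$, let $f_p(\phi)$ be the coefficient of $u^\kappa$ in $\Pf(\phi_{S(w)})$.
\end{definition}

The function $f_p$ is a polynomial on all of $V$, and its weight is $E(w)$. The key point is that it factors after inversion.

\begin{lemma}\label{lem:pf}
Let $p$ be a lift of $w$, and write $k=k(p)$. For $\chi\in\Lambda_p\cap V^\circ$,
\[
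f_p(\iota(\chi))=\pm\frac{1}{\Pf(\chi^{(0)})}\prod_{b\text{ a negative bond of }w}\chi_{\bar b}^{(k_{\bar b})}.
\]
Here $\chi^{(0)}$ is the constant term of $\chi$, and $\chi_c$ denotes either of the two entries at the pair $c$.
\end{lemma}

\begin{proof}
Let $Q$ be the union of the pairs $\bar b$, where $b$ runs over the negative bonds. Then $Q$ is the complement of the image of $S(w)$ under the bar involution. By \eqref{eq:jacobi},
\[
\Pf\big(\iota(\chi)_{S(w)}\big)=\pm\Pf(\chi_Q)/\Pf(\chi).
\]
So it suffices to show that $\Pf(\chi_Q)$ is divisible by $u^\kappa$, and that its coefficient of $u^\kappa$ is $\pm\prod_b\chi_{\bar b}^{(k_{\bar b})}$.

For every pair $c$, the entry $\chi_c$ is divisible by $u^{k_c}$, and
\begin{equation}\label{eq:order}
k_c\ \ge\ \lfloor p_c/N\rfloor\ \ge\ \frac{p_c-(N-1)}N.
\end{equation}
The second inequality is strict unless $p_c\equiv-1$, that is, unless $c$ is the bar of a bond. If $c=\bar b$ for a negative bond $b$, then $c$ is positive and both inequalities are equalities.

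The terms of $\Pf(\chi_Q)$ are indexed by perfect matchings of $Q$. The sum of the right side of \eqref{eq:order} over a perfect matching of $Q$ does not depend on the matching. Evaluating it on the matching formed by the pairs $\bar b$ shows that it equals $\kappa$.

The bars of the bonds are pairwise disjoint, so every other perfect matching of $Q$ contains a pair that is not the bar of a bond. The term of such a matching is therefore divisible by $u^{\kappa+1}$. The remaining term is $\pm\prod_b\chi_{\bar b}$, which gives the claim.
\end{proof}

We can now compute all the multidegrees.

\begin{theorem}\label{thm:lifts}
For every lift $p$,
\[
[Z_p]=r^{k(p)}\,\frac{\pi(w(p))}{\pi(\id)}.
\]
Moreover, the components of $Z_p\cap\{f_p=0\}$ are exactly the varieties $Z_{p'}$ with $p'\gtrdot p$, and each has multiplicity one.
\end{theorem}

\begin{proof}
Write $w=w(p)$ and $k=k(p)$. The coordinates $\chi_{\bar b}^{(k_{\bar b})}$ in Lemma~\ref{lem:pf} are distinct, and none of them vanishes identically on $\Lambda_p$. So $f_p$ is not identically zero on $Z_p$.

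By Lemma~\ref{lem:move}(i), the space $\Lambda_{p^b}$ is the hyperplane $\chi_{\bar b}^{(k_{\bar b})}=0$ in $\Lambda_p$. So the varieties $Z_{p^b}$ are distinct and have codimension one in $Z_p$. By Lemma~\ref{lem:pf}, $f_p$ vanishes on each of them. Property \ref{M3} gives
\begin{equation}\label{eq:cut}
E(w)\,[Z_p]=\sum_{p'\gtrdot p}[Z_{p'}]+\sum_Cm'_C\,[C],
\end{equation}
where $C$ runs over the components of $Z_p\cap\{f_p=0\}$ and the $m'_C$ are nonnegative integers.

Evaluate at positive real values of the $x_i$. By \ref{M2}, every multidegree is then positive. So $g(p)=[Z_p]$ satisfies condition (a) of Proposition~\ref{prop:rigid}. It satisfies condition (b) by Lemma~\ref{lem:linear}. The proposition gives the stated formula at all positive points, and hence as an identity of rational functions. It also shows that the last sum in \eqref{eq:cut} is zero, so every $m'_C=0$.
\end{proof}

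\begin{example}
Take the lift $(4,1)$ of $\bar12$ in Example~\ref{ex:two}. The only condition on $\chi$ is $\chi^{(0)}_{1\sL}=0$. By \eqref{eq:jacobi}, $Z_p$ is the hypersurface on which the Pfaffian of $\phi^{(0)}$ with index set $\{1,2,\bar2,\sR\}$ vanishes. Its multidegree is $r_{1\bar2}+r_{2\sR}$. This agrees with $r_{1\sL}\,\psi_{\bar12}/\psi_{12}$.
\end{example}

\section{Positive expansions of the stationary weights}\label{sec:main}

\subsection{The variety of a state}

The process has a reflection symmetry. Let $w^\dagger=\bar w_n\cdots\bar w_1$, and let $\sigma$ be the substitution that exchanges $x_\sL$ and $x_\sR$. We first check that the normalization \eqref{eq:norm} respects this symmetry.

\begin{lemma}\label{lem:reflect}
For every state $w$, we have $\psi_{w^\dagger}=\sigma(\psi_w)$.
\end{lemma}

\begin{proof}
The bonds of $w^\dagger$ are those of $w$, with $\sL$ and $\sR$ exchanged. So $w\mapsto w^\dagger$ identifies the process with its image under $\sigma$, and $\pi(w^\dagger)=\sigma(\pi(w))$. Hence the ratio $\psi_{w^\dagger}/\sigma(\psi_w)$ does not depend on $w$, and it suffices to treat $w=\id$.

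The state $\id^\dagger=\bar n\cdots\bar1$ has the lift $p_\alpha=N-\alpha$ for $1\le\alpha\le n$. Here $k_b(p)=1$ for the pairs contained in $\{1,\dots,n,\sL\}$, and $k_b(p)=0$ for all other pairs. So $\Lambda_p$ is defined by the vanishing of the diagonal block of $\chi^{(0)}$ on this set, which has size $N/2$.

An invertible matrix has a zero diagonal block of half its size exactly when its inverse has a zero block on the complementary set. After applying the bar involution, we find that $Z_p$ is defined by the vanishing of the block of $\phi^{(0)}$ on $\{1,\dots,n,\sR\}$. Theorem~\ref{thm:lifts} gives
\[
\frac{\psi_{\id^\dagger}}{\psi_\id}=\frac{[Z_p]}{r^{k(p)}}=\prod_{\alpha=1}^n\frac{x_\alpha+x_\sR}{x_\alpha+x_\sL}.
\]
By \eqref{eq:norm}, the right side equals $\sigma(\psi_\id)/\psi_\id$.
\end{proof}

Exactly one of $w$ and $w^\dagger$ contains the unbarred letter $n$. If $w$ does, then $w$ has a unique lift $p$ with
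\[
1\le p_n\le n\qquad\text{and}\qquad0<p_\alpha-p_{\alpha+1}<N\quad(1\le\alpha<n).
\]
We call it the \textbf{minimal lift} of $w$. Let $K$ be the array of exponents in \eqref{eq:norm}. Thus $K$ is supported on positive pairs, and $\psi_\id=r^K$.

\begin{lemma}\label{lem:cofactor}
If $p$ is a minimal lift, then the array $K-k(p)$ is nonnegative and monotone.
\end{lemma}

\begin{proof}
For $1\le\alpha\le n$, put
\[
p^*_\alpha=N(n-\alpha)+(n+1)-p_\alpha,
\]
and set $p^*_{\bar\alpha}=-p^*_\alpha$, $p^*_\sR=0$ and $p^*_\sL=n+1$. Then $p^*_i\equiv n+1-p_i$ for all $i\in\cI$, so $p^*$ is a position vector. It is a lift, because $1\le p_n^*\le n$ and $p^*_\alpha-p^*_{\alpha+1}=N-(p_\alpha-p_{\alpha+1})>0$.

For $1\le\alpha<\beta\le n$ in the first line, and $1\le\alpha\le n$ in the second, we have
\begin{align*}
p^*_\alpha+p^*_{\bar\beta}&=N(\beta-\alpha)-(p_\alpha+p_{\bar\beta}),&
p^*_\alpha+p^*_\beta&=N(2n-\alpha-\beta+1)-(p_\alpha+p_\beta),\\
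p^*_\alpha+p_\sL&=N(n+1-\alpha)-(p_\alpha+p_\sR),&
p^*_\alpha+p_\sR&=N(n+1-\alpha)-(p_\alpha+p_\sL).
\end{align*}
If $N$ does not divide $a$, then $\lfloor(Nm-a)/N\rfloor=m-1-\lfloor a/N\rfloor$. Write $e=K-k(p)$ and $k^*=k(p^*)$. Comparing with \eqref{eq:norm}, we get $e_b=k^*_b$ for every pair $b$ of two letters. For unbarred $\alpha$ we get
\[
e_{\alpha\sR}=k^*_{\alpha\sL},\qquad e_{\alpha\sL}=k^*_{\alpha\sR}+1.
\]
Both $e$ and $k^*$ vanish on the remaining pairs. Since $k^*$ is nonnegative and monotone, so is $e$.
\end{proof}

\begin{definition}
If $w$ contains the letter $n$, let $p$ be its minimal lift and put
\[
Y_w=\Lambda\big(K-k(p)\big)\times Z_p\ \subseteq\ V\oplus V.
\]
If $w$ contains $\bar n$, let $Y_w$ be obtained from $Y_{w^\dagger}$ by exchanging the indices $\sL$ and $\sR$.
\end{definition}

\begin{theorem}\label{thm:geometry}
For every state $w$, the weight $\psi_w$ is the multidegree of the irreducible variety $Y_w$. This variety is stable under $B$, and in particular under a Borel subgroup of $GL_{2n}$.
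\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reflect}, we may assume that $w$ contains $n$. Let $p$ be its minimal lift. By \ref{M1} and Theorem~\ref{thm:lifts},
\begin{equation}\label{eq:formula}
[Y_w]=r^{K-k(p)}\,[Z_p]=r^K\,\frac{\pi(w)}{\pi(\id)}=\psi_w.
\end{equation}
Both factors of $Y_w$ are irreducible. They are $B$-stable by Lemmas~\ref{lem:borel} and~\ref{lem:cofactor}.
\end{proof}

For a prime ideal in a positively multigraded polynomial ring, the support of the multidegree is a discrete polymatroid \cite{CCC23}. So irreducibility has the following consequence.

\begin{cor}
The exponent vectors of the monomials of $\psi_w$ are exactly the lattice points of a generalized permutahedron.
\end{cor}

\subsection{Expansion in Schubert polynomials}

\begin{theorem}\label{thm:schubert}
For every state $w$,
\[
\psi_w=\sum_v c_{w,v}\,\Sch_v(x_1,\dots,x_n,x_{\bar n},\dots,x_{\bar1}),\qquad c_{w,v}\in\NN[x_\sL,x_\sR].
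\]
The same holds for $[Z_p]$, for every lift $p$.
\end{theorem}

\begin{proof}
Let $Y$ be $Y_w$ or $Z_p$. Rename the variables of the letters, in order, as $z_1,\dots,z_{2n}$, and treat $x_\sL$ and $x_\sR$ as scalars. Fix $v$. The coefficient of $\Sch_v$ in $[Y]$ is the value at $z=0$ of some $\partial_{l_1}\cdots\partial_{l_m}[Y]$.

Enlarge $\cA$ by new letters, greater than all the old ones, until it has more than $\max_al_a$ letters. Let $Y^+$ be the preimage of $Y$ under the projection that deletes the new rows and columns. For $g$ in the enlarged group $B$, the old block of $g\phi g^{\mathsf T}$ depends only on the old blocks of $g$ and $\phi$. So $Y^+$ is stable under the enlarged group. Also $[Y^+]=[Y]$.

Repeated use of Lemma~\ref{lem:sweep} gives
\[
\partial_{l_1}\cdots\partial_{l_m}[Y]=c\,[Y']
\]
for an integer $c\ge0$ and a $T$-stable variety $Y'$. By \ref{M2}, this polynomial has nonnegative integer coefficients. So its value at $z=0$ lies in $\NN[x_\sL,x_\sR]$.
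\end{proof}

\begin{example}
For the lift $p=(7,2)$ of $21$ in Example~\ref{ex:two}, we have
\begin{align*}
[Z_p]&=r_{12}\,(r_{1\bar2}r_{1\sL}+r_{1\bar2}r_{2\sR}+r_{2\sL}r_{2\sR})\\
&=\Sch_{15234}+\Sch_{1432}+\Sch_{2341}+(x_\sL+x_\sR)(\Sch_{1423}+\Sch_{1342})+x_\sL x_\sR\,\Sch_{132},
\end{align*}
in the variables $x_1,x_2,x_{\bar2}$. The quadratic factor is not Schubert positive on its own. At $x_\sL=x_\sR=0$ it equals $\Sch_{1423}+\Sch_{1342}-\Sch_{231}$.
\end{example}

\subsection{Expansion in the jump rates}

Property \ref{M2} expresses $[Z_p]$ through all the weights $r_b$, whereas only the positive pairs give jump rates. To remove the other weights, we intersect with the coordinate subspace
\[
U=\{\phi\in V:\ \phi_b=0\text{ unless }b\text{ is positive}\}.
\]
No element of $U$ is invertible, so the definition of $Z_p$ gives no direct control on $Z_p\cap U$. We pass through the larger space $H=\CC\Omega\oplus U$, and we let $c$ denote the coordinate along $\Omega$.

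\begin{lemma}\label{lem:section}
For every lift $p$, the intersection $Z_p\cap H$ is irreducible, has codimension $|k(p)|$ in $H$, and is not contained in $U$.
\end{lemma}

\begin{proof}
Put $\theta(s)=\diag(s^{h_i})$ and $\Omega'=\iota(\Omega)$. For $c\ne0$, the affine space $c\Omega+U$ consists of the $\phi\in V$ such that $\theta(s)\phi\,\theta(s)\to c\Omega$ as $s\to0$. The same description holds with $\Omega'$ in place of $\Omega$. Such matrices are invertible, since $\det\theta(s)=1$. By \eqref{eq:equiv}, the map $\iota$ commutes with the action of $\theta(s)$. So $\iota$ exchanges $c\Omega+U$ and $c^{-1}\Omega'+U$.

Since $\Omega'\in\Lambda_p$, we obtain
\[
Z_p\cap H\cap\{c\ne0\}=\iota\big(\CC^*\Omega'+(U\cap\Lambda_p)\big).
\]
This set is irreducible and has codimension $|k(p)|$ in $H$. Let $G_p$ be its closure. Then $G_p$ is a cone and is a component of $Z_p\cap H$. As for $Z_p$, its degree does not depend on $d$. It remains to prove that $G_p$ is the only component.

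Set every $x_i=\frac12$, so that all rates equal $1$ and $E(w(p))=\deg f_p$. The coordinates in Lemma~\ref{lem:pf} belong to positive pairs, so none of them vanishes identically on $U\cap\Lambda_p$. Hence $f_p$ is not identically zero on $G_p$. It does vanish on the distinct codimension one subvarieties $G_{p'}$ with $p'\gtrdot p$. By B\'ezout's theorem,
\[
E(w(p))\,\deg G_p\ \ge\ \sum_{p'\gtrdot p}\deg G_{p'}.
\]
If $p$ is a lift of $\id$, then $G_p=\Lambda_p\cap H$ by Lemma~\ref{lem:linear}, so $\deg G_p=1$. Thus Proposition~\ref{prop:rigid} applies to $g(p)=\deg G_p$. Together with Theorem~\ref{thm:lifts} and \ref{M2}, it gives
\[
\deg G_p=\pi(w(p))/\pi(\id)=\deg Z_p.
\]

When a projective variety is intersected with a linear space, the degrees of all the irreducible components of the intersection sum to at most the degree of the variety \cite[Example~12.3.1]{Ful98}. The component $G_p$ already attains this bound. Hence $Z_p\cap H=G_p$.
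\end{proof}

\begin{theorem}\label{thm:rates}
For every state $w$, the weight $\psi_w$ is a polynomial in the $n(n+1)$ jump rates with nonnegative integer coefficients.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reflect}, Lemma~\ref{lem:cofactor} and \eqref{eq:formula}, it suffices to prove the claim for each $[Z_p]$.

Let $\ell_1,\dots,\ell_M$ be the coordinates that vanish on $U$. By Lemma~\ref{lem:section}, the set $Z_p\cap U$ is cut out of the irreducible cone $Z_p\cap H$ by the nonzero function $c$. So
\[
\dim(Z_p\cap U)=\dim U-|k(p)|=\dim Z_p-M.
\]

Let $C$ be a component of $Z_p\cap\{\ell_1=\cdots=\ell_j=0\}$. Then $\dim C\ge\dim Z_p-j$. Since $C$ is a cone, it meets $U$, and
\[
\dim C-(M-j)\le\dim(C\cap U)\le\dim Z_p-M.
\]
So $\dim C=\dim Z_p-j$. This holds for every $j$, so $\ell_{j+1}$ does not vanish identically on any such $C$.

We may therefore apply \ref{M3} successively to $\ell_1,\dots,\ell_M$. By \ref{M1}, this gives
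\[
[U]\,[Z_p]=\sum_Cm_C\,[C]=[U]\sum_Cm_C\,[C]_U,
\]
where $C$ now runs over the components of $Z_p\cap U$ and the $m_C$ are positive integers. Hence $[Z_p]=\sum_Cm_C[C]_U$. The weights of the coordinates on $U$ are exactly the jump rates, so \ref{M2} completes the proof.
\end{proof}

The proof suggests where a combinatorial formula might be found.

\begin{question}
Is there a degeneration of $Z_p\cap U$ to a union of coordinate subspaces whose components, counted with multiplicity, are indexed by multiline queues? Can the numbers obtained by sweeping $Y_w$ in the proof of Theorem~\ref{thm:schubert} be described by the same objects?
\end{question}

\appendix

\section{Comparison to known formulas}\label{sec:comparison}

\subsection{Rates that do not depend on the species}

Put $x_\alpha=\frac12$ for all letters, $x_\sL=\mathsf a-\frac12$ and $x_\sR=\mathsf b-\frac12$. The bulk rates are then $1$, and the boundary rates are $\mathsf a$ and $\mathsf b$. This is a totally asymmetric case of the process in \cite{CGdGW16}. Theorems~\ref{thm:geometry} and~\ref{thm:rates} show that, in the normalization
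\[
\psi_\id=\mathsf a^{\binom{n+1}2}\,\mathsf b^{\binom n2},
\]
every $\psi_w$ lies in $\NN[\mathsf a,\mathsf b]$, and that the sum of its coefficients is $\deg Y_w$. So the degrees of the varieties $Y_w$ play the role that the numbers of multiline queues play on the ring \cite{FM07}.

Reading unbarred letters as particles and barred letters as holes gives the process of \cite{DEHP93}. For $n=2$ and $\mathsf a=\mathsf b=1$, the weights in Example~\ref{ex:two} are $1,2,4,3$. The configurations $\bullet\bullet$, $\circ\bullet$, $\bullet\circ$ and $\circ\circ$ then have weights $4,4,8,4$, in agreement with the matrix product solution.

\subsection{Involution Schubert polynomials}

Suppose that every $k_b(p)\le1$, so that we may take $d=1$. Order all of $\cI$ by decreasing value of $p_i$. The proof of Lemma~\ref{lem:borel} shows that $\Lambda_p$, and hence $Z_p$, is stable under a Borel subgroup of $GL_{2n+2}$.

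Such a subgroup has finitely many orbits on skew-symmetric matrices. So $Z_p$ is an orbit closure, that is, a skew-symmetric matrix Schubert variety. Its multidegree is a single fixed-point-free involution Schubert polynomial, with the variables suitably ordered \cite{WY17,MP22}. For these states, Theorem~\ref{thm:lifts} gives closed formulas that parallel those of Cantini \cite{Can16} and of Kim and Williams \cite{KW21} on the ring.

\end{document}
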